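\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bul}{\par\noindent$\bullet$\ }

\title{Locally Compact Planes and the\\ Projective Extension Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A locally compact translation plane is constructed which has no
continuous embedding in any topological projective plane. Constructively,
this plane has a cotransitive projective extension if and only if the limited
principle of omniscience holds. A related construction yields a projective
plane which is locally compact, but neither discrete nor compact. Both planes
are limits of finite structures, and are obtained within Bishop's constructive
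mathematics.
\end{abstract}

\noindent{\small MSC: primary 51H10; secondary 03F65, 51A40, 51A45}

\noindent{\small Keywords: Projective extension; Locally compact plane;
Translation plane; Constructive mathematics}

\section*{Introduction}

Adjoining a line at infinity to an affine plane is easy when only incidence
matters. It is much harder when the new points must be obtained from
approximations, as the old points are. This problem has been studied in both
constructive and topological geometry. We show that in both subjects the
extension can fail for a plane which is a complete, locally compact metric
space, and which admits all translations.

\emph{Constructive background.} Heyting [H59] obtained a projective extension
of an intuitionistic affine plane with the help of additional axioms; his work
was continued by van Dalen [D63]. Mandelkern [M13] showed that a common point
for two \emph{arbitrary} lines is incompatible with cotransitivity. In [M14]
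he extended every incidence plane, with no additional axioms, by giving up
cotransitivity. These results do not decide whether cotransitivity can be kept
when only \emph{distinct} lines are required to meet, as in the real
projective plane.

\emph{Topological background.} A locally compact connected projective plane is
compact, and a locally compact connected affine plane has a compact projective
completion; see [S95, Chapter 4]. Without connectedness, there are criteria
for the existence of a compact completion, due to Arumugam [Ar86] and
Grundh\"ofer [G87]; L\"owen [L89] treated translation planes over local
fields. Eisele [E90] found topological ternary fields which belong to no
topological projective plane. To our knowledge, two basic questions have
remained open. Does every locally compact affine plane have a topological
projective completion? Is every non-discrete locally compact projective plane
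compact?

\emph{Results.} Both questions will be answered in the negative.
Theorem \ref{noncompact} gives a locally compact projective plane which has no
isolated points and is not compact. Theorems \ref{affine} and \ref{notop} give,
in each prime characteristic, a locally compact translation plane which cannot
be embedded continuously in any topological projective plane, however large.
By Theorem \ref{lpo}, the existence of a cotransitive extension of this one
plane is equivalent to the limited principle of omniscience. Thus the loss of
cotransitivity in [M14] cannot be avoided by weakening the common point axiom
to distinct lines, even for locally compact planes.

\emph{Method.} Two operations on finite structures are applied in turn. The
first adjoins missing elements freely, as in Hall [Ha43]; these elements will
lie far out in the limit space. The second splits the existing elements, so
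that joins and intersections become determined to a further degree of
accuracy. The essential point is that this splitting can be done in finitely
many steps, without destroying any join or intersection already present
(Theorems \ref{sharpgraph} and \ref{sharpsystem}).

\emph{Related constructions.} Compact planes arise as inverse limits of finite
Hjelmslev planes in Artmann [A71], and at infinity in the buildings of Ronan
[R86]. Inverse limits of finite graphs are used systematically by Irwin and
Solecki [IS06]. The description of a translation plane by a family of
subspaces is due to Andr\'e [An54].

\emph{Logical setting.} The constructions follow Bishop [BB85], so the results
are also valid classically. Classical logic is used only in Theorem
\ref{notop} and in the notes marked as classical.

\section{Preliminaries}

\emph{Terminology.} An \emph{apartness} is a symmetric relation $\neq$ which is
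\emph{tight} ($x=y$ if and only if $\neg(x\neq y)$) and \emph{cotransitive}
(if $x\neq y$, then for any $z$ either $x\neq z$ or $z\neq y$). In the planes
considered here the points carry an apartness, and lines are sets of points.
A point lies \emph{outside} a line if it is distinct from each point of the
line. Two lines are \emph{distinct} if some point of one lies outside the
other. They are \emph{intersecting} if they are distinct and have a common
point, and \emph{parallel} if they are not intersecting.

\begin{defn}\label{planes}~
\bul An \emph{incidence plane} satisfies the following axioms, from [M07].

(G1) Two distinct points lie on a unique line.

(G2) Through any point passes a unique parallel to any given line.

(G3) There are two distinct points, and a point outside their join.

(L1) If distinct lines $l$ and $m$ pass through $P$, and $Q\neq P$, then $Q$
lies outside $l$ or outside $m$.

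(L2) If $l$ and $m$ intersect, then any line intersects $l$ or intersects $m$.

\bul A \emph{cotransitive projective plane} satisfies (G1), (L1), and these
conditions: distinctness of lines is an apartness; two distinct lines have a
unique common point; there are four distinct points, each outside the lines
joining two of the others. Heyting's projective planes have these properties.

\bul A \emph{cotransitive extension} of an incidence plane $\mathscr G$ is a
cotransitive projective plane, together with maps of the points and lines of
$\mathscr G$ into it which preserve and reflect the relations \emph{equal,
distinct, on}, and \emph{outside}. No minimality is required.
\end{defn}

\emph{Topological planes.} A \emph{topological projective plane} has Hausdorff
topologies on its points and lines, for which the join of distinct points and
the intersection of distinct lines are continuous. In a \emph{topological
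affine plane}, continuity is required for the join, for the common point of
intersecting lines, and for the parallel to a line through a point. Terms such
as \emph{compact} refer to the space of points.

\emph{Finite structures.} Finite sets, and the relations given on them, are
always decidable. Thus finite combinatorics, and finite-dimensional linear
algebra over a finite field, may be used without restriction. Choices in such
structures can be made by taking the first candidate in a fixed enumeration.

\emph{Omniscience.} One omniscience principle will occur.

\medskip
\noindent\textbf{Limited principle of omniscience (LPO).} \emph{For any binary
sequence $\alpha$, either $\alpha_n=0$ for all $n$, or $\alpha_n=1$ for some
$n$.}
\medskip

\noindent To derive LPO, it suffices to consider sequences with at most one
term equal to $1$.

\section{Threads}

Points and lines will be given by sequences of finite approximations. The
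symbol $*$ stands for an element too remote to appear at a given level.

\begin{defn}~
\bul A \emph{tower} is a sequence of nonvoid finite sets $S_0,S_1,\dots$, with
a map $\pi$ from a subset of each $S_{n+1}$ onto $S_n$. The elements of this
subset are \emph{old}; the other elements of $S_{n+1}$ are \emph{new}. We set
$\pi(s)=*$ when $s$ is new, and $\pi(*)=*$.

\bul A \emph{thread} is a sequence $x$ with $x_n\in S_n\cup\{*\}$ and
$\pi(x_{n+1})=x_n$ for all $n$, and with $x_n\in S_n$ for some $n$. When
$x_n\in S_n$, we say that $x$ is \emph{visible} at level $n$, and passes
\emph{through} $x_n$. The least such level is the \emph{rank} $r(x)$.

\bul Threads $x$ and $y$ \emph{agree} at level $n$ if $x_n=y_n$. They are
\emph{distinct} if $x_n\neq y_n$ for some $n$. Their distance is
\[
\rho(x,y)=|r(x)-r(y)|+\sum_{x_n\neq y_n}2^{-n}
\]

\bul An operation on threads is \emph{finitely determined} if for each
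admissible argument there is a level $N$ with the following property. If two
admissible arguments agree with the given one at level $N$, and with each other
at level $n+1$, where $n\geq N$, then their values are visible and agree at
level $n$.
\end{defn}

\noindent Agreement at one level implies agreement at all lower levels, and
visibility at one level implies visibility at all higher levels. A thread is
determined by its terms of large index. Distinctness of threads is an apartness.

\begin{lem}\label{metric}
The threads of a tower form a complete, locally compact metric space. Some
thread passes through each element of each $S_n$. A finitely determined
operation is uniformly continuous on a neighborhood of each admissible argument.
\end{lem}

\begin{proof}
The second statement follows from the surjectivity of $\pi$. If
$\rho(x,y)<2^{-n}$, then $x$ and $y$ agree at level $n$; if they are visible
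and agree at level $n$, then $\rho(x,y)\leq2^{-n}$. This gives the last
statement. Along a Cauchy sequence, the rank and each term are eventually
constant; thus the space is complete. The threads of rank at most $N$ form a
closed and totally bounded set, and each bounded set lies in one of these.
\end{proof}

\section{Configurations}

In a finite approximation to a plane, two points may have several joins. We
shall split the elements so as to resolve this ambiguity, while retaining at
least one join.

\begin{defn}~
\bul A \emph{configuration} is a finite bipartite graph. Its vertices are of
two \emph{kinds}, points and lines. A \emph{quadrilateral} consists of two
distinct points and two distinct lines, each point adjacent to each line.

\bul A \emph{refinement} $f:H'\to H$ is a surjective map of configurations,
preserving kind and adjacency, which satisfies these two conditions:

(R1) If $w$ is adjacent to $f(u)$, then some lift of $w$ is adjacent to $u$.

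(R2) If $f(u)$ and $f(v)$ are distinct and have a common neighbor, then $u$ and
$v$ have a common neighbor.

\noindent Here a \emph{lift} of $w$, or a vertex \emph{over} $w$, is an element
of $f^{-1}(w)$.

\bul The refinement is \emph{sharp} if, whenever $f(u)\neq f(v)$, all common
neighbors of $u$ and $v$ have the same image.
\end{defn}

\noindent A composite of refinements is a refinement. A refinement is sharp
exactly when no quadrilateral is mapped onto a quadrilateral.

\begin{lem}\label{gamma}
There is a finite projective plane $\Gamma$ whose points and lines are colored
$0$ and $1$, so that each has neighbors of both colors.
\end{lem}

\begin{proof}
Index both points and lines by $\mathbb Z/13$, and let $i$ lie on $j$ when
$i+j\in\{0,1,3,9\}$. This is the plane of order $3$. Give color $1$ to the
indices $1,3,4,9,10,12$. Multiplication by $3$ preserves incidence and color,
as does the exchange of points with lines. Thus it suffices to inspect the lines
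$0,1,2,4,7$. Their point sets are $\{0,1,3,9\}$, $\{0,2,8,12\}$,
$\{1,7,11,12\}$, $\{5,9,10,12\}$, and $\{2,6,7,9\}$.
\end{proof}

\begin{lem}\label{stargraph}
Let $H$ be a configuration, $p$ a point, $B$ a set of points not containing
$p$, and $L_0,L_1$ disjoint sets of lines. There is a refinement $H'\to H$
such that:

(a) No quadrilateral has one point over $p$, the other over $B$, one line over
$L_0$, and the other over $L_1$.

(b) Each point not in $B\cup\{p\}$ has exactly one lift.
\end{lem}

\begin{proof}
Give color $0$ to $p$ and the lines of $L_0$, and color $1$ to the points of
$B$ and the lines of $L_1$. For $q\in B$, let $K_q$ consist of $p$, $q$, and
their common neighbors in $L_0\cup L_1$. Call $K_q$ a \emph{block} if it
contains lines of both colors.

A vertex of $H'$ is a vertex $v$ of $H$, together with one \emph{coordinate}
for each block containing $v$; each coordinate is an element of $\Gamma$ with
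the kind and color of $v$. Two vertices of $H'$ are adjacent if the underlying
vertices are adjacent in $H$ and, for each block containing both, the
coordinates are adjacent in $\Gamma$. The map to $H$ forgets the coordinates.

Condition (b) is immediate. Condition (R1) follows from Lemma \ref{gamma},
since the coordinates may be chosen independently. If there were a
quadrilateral as in (a), with a point over $q\in B$, then $K_q$ would be a
block containing all four underlying vertices. The coordinates for this block
would be two points of different colors, both on two lines of different colors.
This is impossible in the projective plane $\Gamma$.

For (R2), let $u'$ and $v'$ lie over distinct vertices $u$ and $v$ which have a
common neighbor. For each block $K_q$ containing both $u$ and $v$, select a
common neighbor $\omega_q\in\Gamma$ of the two coordinates. It suffices to find
a common neighbor $w$ of $u$ and $v$ such that
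\[
w\text{ has the color of }\omega_q,\text{ for each block }K_q
\text{ containing }u,v,w.
\]
Indeed, we then give $w$ the coordinate $\omega_q$ in these blocks. Any other
block containing $w$ contains at most one of $u,v$, so Lemma \ref{gamma}
provides a suitable coordinate there.

If no block contains both $u$ and $v$, any common neighbor will serve. Now let
some block contain both. If they are points, then $\{u,v\}=\{p,q\}$, and $K_q$
is the only such block; take for $w$ a line of $K_q$ with the color of
$\omega_q$. If they are lines, and some $\omega_q$ has color $1$, take $w=q$;
this point belongs to no other block. If they are lines, and every $\omega_q$
has color $0$, take $w=p$.
\end{proof}

\begin{thm}\label{sharpgraph}
Every configuration $H$ has a sharp refinement $H'\to H$. It may be chosen so
that each vertex has at least two lifts, and each lift of a vertex with a
neighbor has at least two neighbors.
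\end{thm}

\begin{proof}
Let $A,B$ be disjoint sets of points, and $L_0,L_1$ disjoint sets of lines. We
show, by induction on the size of $A$, that some refinement has no quadrilateral
with one vertex over each of these four sets. If $A$ is void, take the identity.
Otherwise, apply Lemma \ref{stargraph} to a point $p\in A$. By (b), the
preimage of $A\setminus\{p\}$ is smaller than $A$. Apply the induction
hypothesis to this preimage and the preimages of $B,L_0,L_1$. The
quadrilaterals excluded by (a) cannot reappear, since refinements preserve
adjacency.

Now list the quadrilaterals of $H$. For each in turn, apply this result to the
preimages of its four vertices in the refinement constructed so far. The
composite is sharp.

For the last statement, first refine $H$ to $H\times\{0,1\}$, with adjacency
depending only on the first components. Then take a sharp refinement of this
configuration, and use (R1).
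\end{proof}

\section{A non-compact projective plane}

\begin{defn}\label{towerH}
Set $H_0=\Gamma$. Given $H_n$, construct a sharp refinement $\pi:H_n'\to H_n$
with the properties in Theorem \ref{sharpgraph}. Form $H_{n+1}$ by adjoining
these new vertices to $H_n'$:

\bul For each pair of distinct vertices of $H_n'$ which are of the same kind
and have no common neighbor in $H_n'$, a vertex adjacent to just these two.

\bul A point adjacent to just one line of $H_n'$.

\noindent The points of the configurations $H_n$ form a tower, and so do the
lines. A point thread $x$ and a line thread $l$ are \emph{incident} if $x_n$
and $l_n$ are adjacent whenever both threads are visible at level $n$.
\end{defn}

\noindent Since $\pi$ preserves adjacency between old vertices, it suffices to
verify incidence at all large levels. By (R1), if a thread $x$ is visible at
level $n$, then through each neighbor of $x_n$ passes a thread incident with
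$x$.

\begin{lem}\label{join}
Any two distinct threads $x,y$ of the same kind are incident with a unique
thread $z$, and the operation $(x,y)\mapsto z$ is finitely determined. If $x_N$
and $y_N$ are distinct vertices with a common neighbor, then $z$ is visible at
level $N$, and for $n\geq N$ every common neighbor of $x_{n+1}$ and $y_{n+1}$
has image $z_n$.
\end{lem}

\begin{proof}
If $x$ and $y$ are visible and disagree at level $M$, then $x_{M+1}$ and
$y_{M+1}$ are distinct old vertices, so they have a common neighbor in
$H_{M+1}$. Thus a level $N$ as in the statement exists.

By induction, using (R2), the vertices $x_{n+1}$ and $y_{n+1}$ have a common
neighbor in $H_n'$ for every $n\geq N$. Hence no new vertex of $H_{n+1}$ is
adjacent to both. By sharpness, all their common neighbors have the same image
$z_n\in H_n$, and $z_n$ is a common neighbor of $x_n$ and $y_n$. In particular,
$\pi(z_{n+1})=z_n$. This defines a thread $z$ incident with $x$ and $y$. Any
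other such thread has the term $z_n$ for all large $n$, and thus equals $z$.
Finally, $z_n$ was obtained from $x_{n+1}$ and $y_{n+1}$ alone.
\end{proof}

\begin{thm}\label{noncompact}
There is a cotransitive projective plane whose points and lines form complete,
locally compact metric spaces, with finitely determined join and intersection,
and whose point space is unbounded and has no isolated points. In particular,
a non-discrete locally compact topological projective plane need not be compact.
\end{thm}

\begin{proof}
Take the point threads of Definition \ref{towerH}, and associate with each line
thread the set of point threads incident with it. We first compare the
relations of Section 1 with those for threads.

(i) \emph{A point $x$ lies outside $l$ if and only if $x_n$ and $l_n$ are
non-adjacent vertices for some $n$.} The sufficiency is clear. Let $x$ lie
outside $l$, and let both be visible at level $N$; we may assume that $x_N$ is
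adjacent to $l_N$. Construct a point $z$ on $l$ as follows. Set $z_n=x_n$ for
$n\geq N$ as long as $x_n$ is adjacent to $l_n$; from the first failure
onward, choose lifts adjacent to $l_n$, using (R1). Since $z\neq x$, a failure
occurs.

(ii) \emph{If $x\neq y$, and $l,m$ are distinct line threads, then one of $x,y$
lies outside one of $l,m$.} For large $n$ we have $l_n\neq m_n$. By Lemma
\ref{join}, one of the four adjacencies fails at level $n+1$.

(iii) Each vertex of $H_n$ has a neighbor, so each old vertex has two; thus each
line contains two distinct points. By (ii), distinct line threads give distinct
lines. The converse follows from (i). By tightness, a line determines its
thread.

Now (L1) follows from (ii), and Lemma \ref{join} provides joins and
intersections. Select threads through the four points of a quadrangle of
$H_0=\Gamma$. By Lemma \ref{join}, their joins pass through the sides of this
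quadrangle; by (i), each of the four points lies outside the joins of the
others. Hence we have a cotransitive projective plane.

Lemma \ref{metric} gives completeness, local compactness, and continuity.
No point is isolated, since each vertex has at least two lifts. Each $H_{n+1}$
contains a new point, so there are points of every rank, and the point space is
unbounded.
\end{proof}

\noindent\emph{Note for Theorem \ref{noncompact}.} Classically, the point space
is a countable disjoint union of open Cantor sets, one for each rank. Thus it is
homeomorphic to the Cantor set with one point removed.

\section{Systems of subspaces}

For translation planes we need a linear counterpart of Theorem
\ref{sharpgraph}. A finite field $F$ is now fixed; all vector spaces are over
$F$.

\begin{defn}~
\bul A \emph{system} $S$ consists of a finite-dimensional space $V$, a finite
index set $I$, and subspaces $W_i\subset V$ for $i\in I$. Different indices may
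have the same subspace. The index $i$ \emph{covers} the vectors of $W_i$.

\bul A \emph{refinement} $f:S'\to S$, where $S'=(V',I',W')$, consists of a
linear surjection $V'\to V$ and a surjection $I'\to I$, both denoted $f$,
which satisfy these three conditions:

(S1) $f(W_i')=W_{f(i)}$.

(S2) If $f(i)\neq f(j)$, then $\ker f\subset W_i'+W_j'$.

(S3) If $f(v)$ is nonzero and covered in $S$, then $v$ is covered in $S'$.

\bul The refinement is \emph{sharp} if $W_i'\cap W_j'\subset\ker f$ whenever
$f(i)\neq f(j)$.
\end{defn}

\noindent In the presence of (S1), condition (S2) says that
\begin{equation}\label{sum}
W_i'+W_j'=f^{-1}(W_{f(i)}+W_{f(j)})\qquad\text{when }f(i)\neq f(j)
\end{equation}
It follows that a composite of refinements is a refinement.

\begin{lem}\label{starsystem}
Let $S$ be a system, $i$ an index, and $B$ a set of indices not containing $i$.
There is a refinement $f:S'\to S$ such that:

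(a) If $f(i')=i$ and $f(j')\in B$, then $W_{i'}'\cap W_{j'}'\subset\ker f$.

(b) Each index not in $B\cup\{i\}$ has exactly one lift.
\end{lem}

\begin{proof}
For $j\in B$, set $N_j=W_i\cap W_j$. Let $Z$ be the external direct sum of the
spaces $N_j$, with elements $z=(z_j)_{j\in B}$. Set $V'=V\oplus Z$, and
$f(v,z)=v$. The lifts of the indices, and their subspaces, are as follows.

\bul The index $i$ has one lift for each family $\varphi=(\varphi_j)_{j\in B}$
of linear maps $\varphi_j:W_i\to N_j$ with $\varphi_j(N_j)=0$. Its subspace is
\[
\{(v,z):v\in W_i\text{ and }z_j=\varphi_j(v)\text{ for all }j\in B\}
\]

\bul An index $j\in B$ has one lift for each linear map $\psi:W_j\to N_j$ which
is bijective on $N_j$. Its subspace is
\[
\{(v,z):v\in W_j\text{ and }z_j=\psi(v)\}
\]

\bul Any other index $k$ has a single lift, with subspace $W_k\oplus Z$.

\smallskip
Conditions (S1) and (b) are clear. If $(v,z)$ is covered by a lift $\varphi$ of
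$i$ and a lift $\psi$ of $j\in B$, then $v\in N_j$ and
$\psi(v)=z_j=\varphi_j(v)=0$. Thus $v=0$; this proves (a).

For (S2), note that the subspace of a lift of $j\in B$ contains all summands of
$Z$ except possibly the $j$th, and that $W_k\oplus Z$ contains them all. Thus we
need consider only a lift $\varphi$ of $i$ and a lift $\psi$ of $j\in B$. Given
$v\in N_j$, take an element over $v$ in each of the two subspaces. Their
difference is an element of $Z$ with $j$th component $\psi(v)$. Since
$\psi(N_j)=N_j$, the sum of the two subspaces contains $Z$.

For (S3), let $v$ be nonzero and covered, and let $z\in Z$. We may assume that
$v$ is covered by an index in $B\cup\{i\}$. There are three cases.

(1) $v$ is not in $W_i$. Then $v\in W_j\setminus N_j$ for some $j\in B$, and
the identity of $N_j$ extends to a map $\psi$ with $\psi(v)=z_j$.

(2) $v\in W_i$, and for some $j\in B$ we have $v\in N_j$ and $z_j\neq0$. Some
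automorphism of $N_j$ takes $v$ to $z_j$; extend it to a map $\psi$.

(3) $v\in W_i$, and $z_j=0$ whenever $v\in N_j$. Then each $\varphi_j$ may be
chosen with $\varphi_j(v)=z_j$.

\noindent In each case we have found a lift which covers $(v,z)$.
\end{proof}

\begin{thm}\label{sharpsystem}
Every system has a sharp refinement. It may be chosen so that each vector and
each index has at least two lifts, and each subspace $W_i'$ is nonzero.
\end{thm}

\begin{proof}
Let $A$ and $B$ be disjoint sets of indices. By induction on the size of $A$,
there is a refinement $f$ for which $W_i'\cap W_j'\subset\ker f$ whenever
$f(i)\in A$ and $f(j)\in B$. Indeed, apply Lemma \ref{starsystem} to one index
of $A$. By (b), the remaining indices of $A$ have one lift each; apply the
induction hypothesis to these lifts and the preimage of $B$. By (S1), the
inclusions already obtained persist for the composite map.

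Now take each index of the given system in turn. Apply this result with $A$ its
preimage in the refinement constructed so far, and $B$ the complement of $A$.
The composite is sharp.

For the last statement, begin with the refinement which has space $V\oplus F$,
index set $I\times\{0,1\}$, and subspace $W_i\oplus F$ for both lifts of $i$.
\end{proof}

\section{A translation plane}

We construct systems $S_n=(V_n,I_n,W)$. Each has two distinct marked indices
$d_n,e_n$ and a marked vector $c_n$. These, together with the vectors $s$ and
$t$ below, will produce the obstruction to a projective extension.

\begin{defn}\label{towerS}
Set $V_0=F^2$ and $I_0=\{d_0,e_0\}$, with $W_{d_0}=F\times0$,
$W_{e_0}=0\times F$, and $c_0=(1,1)$.

Given $S_n$, construct a sharp refinement $\pi:(V',I',W')\to S_n$ with the
properties in Theorem \ref{sharpsystem}. Select distinct lifts
$d_{n+1},d_{n+1}'$ of $d_n$, distinct lifts $e_{n+1},e_{n+1}'$ of $e_n$, and a
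lift $c_{n+1}$ of $c_n$. Order $I'$. For each pair $i<j$ in $I'$, select a
complement $C_{ij}$ of $W_i'+W_j'$ in $V'$, and an isomorphism
$u\mapsto\hat u$ of $C_{ij}$ onto a separate copy $\hat C_{ij}$.

\bul With two further basis vectors $s=s_{n+1}$ and $t=t_{n+1}$, set
\[
V_{n+1}=V'\oplus Fs\oplus Ft\oplus\bigoplus_{i<j}\hat C_{ij}
\]

\bul For $i\in I'$, let $W_i$ be spanned by $W_i'$ and the vectors assigned to
$i$ by these rules:

(1) For $i<j$ and $u\in C_{ij}$, assign $\hat u$ to $i$, and $\hat u-u$ to $j$.

(2) Assign $s$ to $d_{n+1}$, and $s-c_{n+1}$ to $d_{n+1}'$.

(3) Assign $t$ to $e_{n+1}$, and $t-c_{n+1}$ to $e_{n+1}'$.

\bul Form $I_{n+1}$ by adjoining to $I'$ an index $k_{n+1}$ with subspace
$Fs+Ft$, and an index with subspace $Fv$ for each nonzero $v\in V'$ which is
not covered in $(V',I',W')$.

\smallskip
\noindent The sets $V_n$ form a tower, with $V'$ the set of old vectors in
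$V_{n+1}$. The sets $I_n$ form a tower, with $I'$ the set of old indices. By
$\ker\pi$ we mean the kernel of the linear map $V'\to V_n$.
\end{defn}

\begin{lem}\label{levels}
In the system $S_{n+1}$, let $i$ and $j$ be old indices, and $v$ an old vector.

(a) $W_i\cap V'=W_i'$; thus $\pi$ maps $W_i\cap V'$ onto $W_{\pi(i)}$.

(b) The vector $v$ is covered. If $i\neq j$, then $v\in W_i+W_j$.

(c) If $\pi(i)\neq\pi(j)$, then $W_i\cap W_j\subset\ker\pi$.

(d) If $\pi(v)$ is nonzero and covered, then the indices covering $v$ are all
old, and all have the same image.
\end{lem}

\begin{proof}
Each summand adjoined to $V'$ is used by exactly two old indices. The projection
of $V_{n+1}$ along $V'$ maps the span of the vectors assigned to $i$
isomorphically onto the sum of the summands used by $i$. This gives (a). Part (b)
follows from the choice of the new indices and from rule (1), which puts
$C_{ij}$ in $W_i+W_j$.

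For (c), let $i<j$. Since $\pi(i)\neq\pi(j)$, the only summand used by both is
$\hat C_{ij}$. An element of $W_i\cap W_j$ therefore has the form
\[
w+\hat u=w'+\hat u-u\qquad(w\in W_i',\ w'\in W_j',\ u\in C_{ij})
\]
Then $u\in W_i'+W_j'$, so $u=0$. The element lies in $W_i'\cap W_j'$, and
sharpness applies.

In (d), the vector $v$ is covered in $(V',I',W')$, by (S3). The subspace of a
new index contains no such nonzero vector. The last assertion follows from (c).
\end{proof}

\begin{defn}~
\bul A \emph{point} is a thread of the tower $(V_n)$. The points form a vector
space $V$, with zero $O$, the operations being performed termwise at all large
levels.

\bul A \emph{direction} is a thread of the tower $(I_n)$. For a direction
$\delta$, let $W_\delta$ be the set of points $x$ such that
$x_n\in W_{\delta_n}$ whenever both threads are visible at level $n$. If this
condition fails at some level, we say that $x$ \emph{avoids} $\delta$.

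\bul A \emph{line} is a set $a+W_\delta$, where $a\in V$. These points and lines
constitute the plane $\mathscr T$.
\end{defn}

\noindent By Lemma \ref{levels}(a), a failure at one level persists at all
higher levels. Thus membership in $W_\delta$ may be tested at large levels, and
$W_\delta$ is a subspace. Also, $x\neq y$ if and only if $x-y\neq O$.

\begin{lem}\label{spread}
Let $\delta$ and $\varepsilon$ be directions, and $x$ a point.

(a) If $\delta$ is visible at level $n$, then through each vector of
$W_{\delta_n}$ passes a point of $W_\delta$. In particular, $W_\delta$ contains
a point distinct from $O$.

(b) If $\delta\neq\varepsilon$ and $x\neq O$, then $x$ avoids $\delta$ or
avoids $\varepsilon$.

(c) If $x\neq O$, then $x\in W_\eta$ for a unique direction $\eta$. The
operation $x\mapsto\eta$ is finitely determined.

(d) If $\delta\neq\varepsilon$, then $x=y+z$ for unique $y\in W_\delta$ and
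$z\in W_\varepsilon$. If $x,\delta,\varepsilon$ are visible at level $N$, with
$\delta_N\neq\varepsilon_N$, then $y$ and $z$ are visible at level $N+1$.

(e) The point $x$ lies outside $W_\delta$ if and only if it avoids $\delta$.
\end{lem}

\begin{proof}
(a) Choose successive lifts, using Lemma \ref{levels}(a). The subspace of an
old index is nonzero.

(b) Take a level $n$ at which the three threads are visible, with
$\delta_n\neq\varepsilon_n$ and $x_n\neq0$. By Lemma \ref{levels}(c), the
vector $x_{n+1}$ is not covered by both $\delta_{n+1}$ and $\varepsilon_{n+1}$.
The uniqueness in (c) and (d) follows from this, by tightness.

(c) Let $x_N$ be a nonzero vector. For $n>N$ the vector $x_n$ is nonzero and
old, and hence covered. By Lemma \ref{levels}(b) and (d), there are indices
covering $x_{n+1}$, and all have the same image $\eta_n\in I_n$. This index
covers $x_n$. Hence $\pi(\eta_{n+1})=\eta_n$, and we obtain a direction $\eta$
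with $x\in W_\eta$. For $n>N$, the term $\eta_n$ depends only on $x_{n+1}$.

(d) Let $n>N$. By Lemma \ref{levels}(b) we have
$x_n\in W_{\delta_n}+W_{\varepsilon_n}$. By \eqref{sum}, there is a
decomposition
\[
x_{n+1}=u+v\qquad(u\in W_{\delta_{n+1}},\ v\in W_{\varepsilon_{n+1}})
\]
in which $u$ and $v$ are old. By Lemma \ref{levels}(c), the summands in any
other such decomposition differ from these by elements of $\ker\pi$. Thus in
\emph{every} such decomposition the summands are old, and their images
$y_n=\pi(u)$ and $z_n=\pi(v)$ are the same. These images form a decomposition
of $x_n$. Since $y_{n+1}$ and $z_{n+1}$ likewise form a decomposition of
$x_{n+1}$, their images are $y_n$ and $z_n$. This defines the points $y$ and $z$.

(e) The sufficiency is clear. Let $x$ lie outside $W_\delta$. The directions
$(d_n)$ and $(e_n)$ are distinct, so one of them is distinct from $\delta$; call
it $\varepsilon$. Write $x=y+z$ as in (d). Then $x\neq y$, so $z\neq O$. By
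(b), $z$ avoids $\delta$; hence so does $x$.
\end{proof}

\noindent The lines may also be described by a tower. Let $L_n$ be the set of
pairs $(i,C)$, where $i\in I_n$ and $C$ is a coset of $W_i$ in $V_n$. A pair in
$L_{n+1}$ is old if $i$ is old and $C$ meets $V'$; in this case we set
\[
\pi(i,C)=(\pi(i),\,\pi(C\cap V'))
\]
By Lemma \ref{levels}(a), this defines a tower. With a point $a$ and a direction
$\delta$ we associate the thread which has the term
$(\delta_n,\,a_n+W_{\delta_n})$ whenever both are visible at level $n$. The line
$a+W_\delta$ consists of the points $x$ for which $x_n$ lies in the $n$th coset
for all large $n$. Every thread of $(L_n)$ arises in this way: choosing
successive lifts, we may take $a$ to pass through any prescribed vector in any
one of its cosets.

\begin{thm}\label{affine}
The plane $\mathscr T$ is an incidence plane, and the translations
$x\mapsto x+a$ take each line to a parallel line. Its points and lines form
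complete, locally compact metric spaces, and no point is isolated. The
operations of join, intersection, and drawing parallels are finitely determined.
In particular, $\mathscr T$ is a locally compact topological affine
translation plane.
\end{thm}

\begin{proof}
Let $l=a+W_\delta$ and $m=b+W_\varepsilon$. References (a)--(e) are to Lemma
\ref{spread}.

(i) If $\delta\neq\varepsilon$, write $b-a=y+z$ as in (d); then $P=a+y$ lies on
both lines. Select $x\in W_\delta$ with $x\neq O$. By (b), the point $P+x$ of
$l$ lies outside $m$. Thus the lines intersect.

(ii) \emph{The lines are distinct if and only if their threads are distinct.}
If the threads disagree at a large level, then either the indices differ, and
(i) applies, or the cosets are different cosets of one subspace, and $a$ lies
outside $m$. Conversely, let a point $x$ of $l$ lie outside $m$. By (e), $x-b$
avoids $\varepsilon$; so for large $n$ the vector $x_n$ lies in the coset of
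$l$ but not in that of $m$. By tightness, a line now determines its thread, and
we identify the two.

(iii) If the lines intersect, then at a large level their terms differ while
their cosets meet, so the indices differ. Thus $l$ and $m$ intersect if and only
if $\delta\neq\varepsilon$, and they are parallel if and only if
$\delta=\varepsilon$. This gives (G2), (L2), and the statement about
translations. Axiom (G1) follows from (c), and (L1) from (b). For (G3), use (a)
and note that the point $(c_n)$ avoids the direction $(d_n)$.

(iv) The metric properties follow from Lemma \ref{metric}, since each vector
has at least two lifts. Drawing parallels is performed termwise, and the join is
finitely determined by (c). For the intersection, let $l$ and $m$ be visible at
level $N$, with different indices there. We may take $a$ and $b$ to be visible
at level $N$; by (d), the common point $P$ is then visible at level $N+1$. For
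$n>N$, the vector $P_{n+1}$ lies in the intersection of the cosets of $l_{n+1}$
and $m_{n+1}$. By Lemma \ref{levels}(c), the map $\pi$ is constant on this
intersection. Hence $P_n$ depends only on $l_{n+1}$ and $m_{n+1}$.
\end{proof}

\section{Projective extension}

Consider the directions $\delta=(d_n)$ and $\varepsilon=(e_n)$, the point
$c=(c_n)$, and the parallelogram with sides
\[
g=W_\delta\qquad h=c+W_\delta\qquad l=W_\varepsilon\qquad m=c+W_\varepsilon
\]
In a projective extension, the vertex $O$ and the two points in which opposite
sides meet must form a triangle. In $\mathscr T$, however, arbitrarily small
movements of the sides make these three points collinear.

\begin{lem}\label{obstruction}
For each $n$ there are lines $g^n,h^n,l^n,m^n$ which agree at level $n$ with
$g,h,l,m$, respectively, a point $X^n$ on $g^n$ and $h^n$, a point $Y^n$ on
$l^n$ and $m^n$, and a line $k^n$ containing $O$, $X^n$, and $Y^n$.
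\end{lem}

\begin{proof}
Select directions $\kappa,\delta',\varepsilon'$ through the indices
$k_{n+1},d_{n+1}',e_{n+1}'$, and set $k^n=W_\kappa$. By Lemma \ref{spread}(a),
this line contains a point $X^n$ through $s_{n+1}$ and a point $Y^n$ through
$t_{n+1}$. Set
\[
g^n=X^n+W_\delta\quad\ h^n=X^n+W_{\delta'}\quad\
l^n=Y^n+W_\varepsilon\quad\ m^n=Y^n+W_{\varepsilon'}
\]
By rule (2) of Definition \ref{towerS}, the coset of $g^n$ at level $n+1$
contains $0$, and the coset of $h^n$ contains $c_{n+1}$. Their terms at level
$n$ are therefore $(d_n,W_{d_n})$ and $(d_n,c_n+W_{d_n})$, as required. Rule
(3) gives the same conclusion for $l^n$ and $m^n$.
\end{proof}

\noindent Note that any four lines which agree with $g,h,l,m$ at level $0$ are
mutually distinct, and that $O$ lies outside the second and the fourth.

\begin{thm}\label{notop}
There is no embedding of $\mathscr T$ in a topological projective plane which is
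continuous on points. Here an embedding is any pair of injective maps, on points
and on lines, which preserves incidence.
\end{thm}

\begin{proof}
Suppose that an embedding exists, and denote each image by the same letter. All
limits below are taken in the projective plane.

Select distinct points $P$ and $Q$ on $g$. For large $n$, the line $g^n$
contains points $P^n$ and $Q^n$ which agree with $P$ and $Q$ at level $n$. Then
$P^n\to P$ and $Q^n\to Q$, so $g^n\to g$. Similarly, $h^n\to h$, $l^n\to l$,
and $m^n\to m$.

Let $X$ be the common point of $g$ and $h$. Then $X^n\to X$. If $X$ were $O$,
then $h$ and the line joining $O$ and $c$ would have the same image, contrary to
injectivity. Thus $X\neq O$, and for large $n$ we have
\[
k^n=\overline{OX^n}\to\overline{OX}=g
\]
The same argument, applied to the points $Y^n$, gives $k^n\to l$. Since
$g\neq l$ and the space of lines is Hausdorff, this is a contradiction.
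\end{proof}

\noindent\emph{Note for Theorem \ref{notop}.} Classically, it follows that the
usual projective completion of $\mathscr T$ has no topology, compact or not,
which makes it a topological projective plane and induces the given topology on
the affine points. The coordinate operations and their inverses are composed of
joins, intersections, and parallels. Thus in each prime characteristic there is
a non-discrete locally compact ternary field, in fact a quasifield, which
belongs to no topological projective plane.

\begin{thm}\label{lpo}
The incidence plane $\mathscr T$ has a cotransitive extension if and only if
LPO holds.
\end{thm}

\begin{proof}
Assume a cotransitive extension, and let $\alpha$ be a binary sequence with at
most one term equal to $1$. Define a thread $g^\alpha$ as follows. Its term at
level $j$ is that of $g^n$ if $\alpha_n=1$ for some $n\leq j$, and is that of
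$g$ otherwise. Since $g^n$ and $g$ agree at level $n$, this is a line of
$\mathscr T$. It agrees with $g$ at level $0$, and equals $g^n$ if
$\alpha_n=1$. If $g^\alpha\neq g$, then we can find an $n$ with $\alpha_n=1$.
Define $h^\alpha$, $l^\alpha$, and $m^\alpha$ in the same way.

In the extension, the distinct lines $g^\alpha$ and $h^\alpha$ have a common
point $X$, and the distinct lines $l^\alpha$ and $m^\alpha$ have a common point
$Y$. Since $O$ lies outside $h^\alpha$ and $m^\alpha$, it is distinct from $X$
and from $Y$. Set $u=\overline{OX}$ and $v=\overline{OY}$. Since $g\neq l$,
cotransitivity gives
\[
g\neq u\qquad\text{or}\qquad u\neq v\qquad\text{or}\qquad v\neq l
\]

In the first case, $g$ and $u$ are distinct lines through $O$, and $X$ is a
point of $u$ distinct from $O$. By (L1), $X$ lies outside $g$. Since $X$ lies on
$g^\alpha$, we have $g^\alpha\neq g$; thus $\alpha_n=1$ for some $n$. The third
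case is similar.

In the second case, suppose that $\alpha_n=1$. By the uniqueness of common
points, $X=X^n$ and $Y=Y^n$. Then $u=k^n=v$, a contradiction. Thus $\alpha_n=0$
for all $n$. This proves LPO.

Conversely, assume LPO. Then any two threads are either equal or distinct, and
by Lemma \ref{spread}(e) each point lies either on or outside each line. Adjoin
the directions as new points, each distinct from every point of $V$. As lines,
take the sets $(a+W_\eta)\cup\{\eta\}$ and the set of all directions. The
relations of Definition \ref{planes} are now all decidable, so the classical
verification applies, and shows that this is a cotransitive extension of
$\mathscr T$.
\end{proof}

\noindent\emph{Notes for Theorem \ref{lpo}.}

(i) The plane $\mathscr T$ is given by a fixed algorithm, and does not depend on
the sequence $\alpha$. Common points were required only for lines known to be
distinct.

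(ii) LPO is refutable in intuitionistic mathematics and in recursive
constructive mathematics; see [BR87]. In both of these settings, the assumption
that $\mathscr T$ has a cotransitive extension is therefore contradictory.

(iii) We do not know whether a locally compact plane over a semifield can have
the properties in Theorems \ref{notop} and \ref{lpo}, or whether the plane of
Theorem \ref{noncompact} can be taken to be a translation plane.

\section*{References}

\noindent [A71] B. Artmann, Existenz und projektive Limiten von
Hjelmslev-Ebenen $n$-ter Stufe, in \emph{Atti del Convegno di Geometria
Combinatoria e sue Applicazioni}, Perugia, 1971, 27--41.

\noindent [An54] J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver
Translationsgruppe, Math. Z. 60 (1954), 156--186.

\noindent [Ar86] S. Arumugam, Topological projective planes, Kyungpook Math. J.
26 (1986), no. 2.

\noindent [BB85] E. Bishop and D. Bridges, \emph{Constructive Analysis.}
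Springer-Verlag, Berlin, 1985.

\noindent [BR87] D. Bridges and F. Richman, \emph{Varieties of Constructive
Mathematics.} Cambridge University Press, Cambridge, 1987.

\noindent [D63] D. van Dalen, Extension problems in intuitionistic plane
projective geometry I, II, Indag. Math. 25 (1963), 349--383.

\noindent [E90] E. Eisele, Topological ternary fields not belonging to a
topological projective plane, Abh. Math. Sem. Univ. Hamburg 60 (1990), 257--264.

\noindent [G87] T. Grundh\"ofer, Ternary fields of compact projective planes,
Abh. Math. Sem. Univ. Hamburg 57 (1987), 87--101.

\noindent [H59] A. Heyting, Axioms for intuitionistic plane affine geometry, in
L. Henkin, P. Suppes, A. Tarski (eds), \emph{The Axiomatic Method.}
North-Holland, Amsterdam, 1959, 160--173.

\noindent [Ha43] M. Hall, Projective planes, Trans. Amer. Math. Soc. 54 (1943),
229--277.

\noindent [IS06] T. Irwin and S. Solecki, Projective Fra\"{\i}ss\'e limits and
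the pseudo-arc, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\noindent [L89] R. L\"owen, Compact spreads and compact translation planes over
locally compact fields, J. Geom. 36 (1989), 110--116.

\noindent [M07] M. Mandelkern, Constructive coordinatization of Desarguesian
planes, Beitr\"age Algebra Geom. 48 (2007), 547--589.

\noindent [M13] ------, The common point problem in constructive projective
geometry, Indag. Math. (N.S.) 24 (2013), 111--114.

\noindent [M14] ------, Constructive projective extension of an incidence plane,
Trans. Amer. Math. Soc. 366 (2014), 691--706.

\noindent [R86] M. A. Ronan, A construction of buildings with no rank 3 residues
of spherical type, in \emph{Buildings and the Geometry of Diagrams}, Lecture
Notes in Math. 1181, Springer-Verlag, Berlin, 1986, 242--248.

\noindent [S95] H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen,
and M. Stroppel, \emph{Compact Projective Planes.} de Gruyter, Berlin, 1995.

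\end{document}
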